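\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dfn}[1]{\emph{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\const}{const}
\DeclareRobustCommand{\qbinom}{\genfrac{\lbrack}{\rbrack}{0pt}{}}

\title{A $q$-analogue of rowmotion periodicity characterizes minuscule posets}
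\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rowmotion on a minuscule poset has order equal to the Coxeter number $h$. We prove a $q$-analogue of this periodicity for the $q$-rowmotion of Defant, Hopkins, Poznanovi\'c, and Propp, together with its converse. Namely, a connected ranked poset is minuscule if and only if, for every $q\in(0,1)$, some power of the transition matrix of $q$-gyration is reversible and monotone. In that case the $h$-th power works. As a consequence, we find every eigenvalue of the rowmotion Markov chain of a minuscule poset. We also show that, up to a change of flavors, $q$-rowmotion is a linear action on a finite flag variety. Finally, we construct a piecewise-linear $q$-rowmotion to which all homomesies coming from toggleability statistics lift, answering a question of the same authors.
\end{abstract}

\maketitle

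\section{Introduction} \label{sec:intro}

\dfn{Rowmotion} is a permutation of the set $\J(P)$ of order ideals of a finite poset $P$. On most posets it is disorderly. On a short list of posets, nearly all of which come from Lie theory, it has small order, a regular orbit structure, and many \dfn{homomesies} (statistics whose average is the same on all orbits). The \dfn{minuscule posets} are at the center of this list~\cite{RS,Okada}. A basic aim of dynamical algebraic combinatorics is to understand why these particular posets behave so well~\cite{GR,Hopkins}. The known theorems mostly go in one direction: they start from a special poset and deduce good dynamics. In this paper we find a form of periodicity for which both directions can be proved.

Our setting is \dfn{$q$-rowmotion}, introduced by Defant, Hopkins, Poznanovi\'c, and Propp~\cite[\S5]{DHPP}. For $q=r/s$, it permutes order ideals in which each element inside the ideal carries one of $s$ ``flavors'' and each element outside carries one of $r$ flavors. They proved homomesies for it using toggleability statistics. They then asked what can be said about its order and orbits, and whether it has a piecewise-linear extension~\cite[\S6.6]{DHPP}.

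The orbits themselves are irregular. For $P=[3]\times[3]$, $r=1$, and $s=2$, for example, there are orbits of sizes $45$ and $63$. Structure appears when we record only the proportion $R_q(I,J)$ of the flavorings of $I$ that are sent to flavorings of $J$. We call $R_q$ the \dfn{transition matrix} of $q$-rowmotion; see Section~\ref{subsec:qrow} for the precise setup. It makes sense for all real $q\in(0,1]$, and $R_1$ is the permutation matrix of rowmotion. The time reversal of $R_q$ is the \dfn{rowmotion Markov chain} of Defant, Li, and Nestoridi~\cite{DLN}, with all of its parameters equal to $q$.

\begin{example} \label{ex:intro}
Let $P=[2]\times[2]$, and list its six order ideals by size. Then
\[
R_q=\begin{pmatrix}
0&1&0&0&0&0\\ 0&0&0&0&1&0\\ 0&0&0&q&1-q&0\\ 0&0&q&0&1-q&0\\ 0&0&0&0&0&1\\
q^4&q^3(1-q)&q^2(1-q)&q^2(1-q)&q(1-q)^2&1-q
\end{pmatrix},
\]
with characteristic polynomial $(x-1)(x+q)(x^2+q^2)(x^2-q^3)$. So the eigenvalues of $R_q^4$ are $1$, $q^4$, and $q^6$. This deforms the fact that rowmotion has order $4$.
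\end{example}

For a ranked poset, let $G_q$ be the analogous matrix for \dfn{gyration}, which toggles the even ranks and then the odd ranks. It is similar to $R_q$. When $q<1$, no positive power of $G_q$ is the identity, but a power can retain two properties of the identity. A stochastic matrix $Z$ indexed by $\J(P)$ is
\begin{itemize}
\item \dfn{reversible} if $q^{\#(P\setminus I)}Z(I,J)=q^{\#(P\setminus J)}Z(J,I)$ for all $I,J$;
\item \dfn{monotone} if $Zf$ is weakly increasing whenever $f\colon\J(P)\to\RR$ is weakly increasing with respect to inclusion.
\end{itemize}
At $q=1$, a permutation matrix has both properties exactly when it is induced by an automorphism of $P$ of order at most $2$. Accordingly, we call $P$ \dfn{$q$-periodic} if some positive power of $G_q$ is reversible and monotone. Every poset is $1$-periodic. Our main result describes the situation for $q<1$.

\begin{thm} \label{thm:main}
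For a connected ranked poset $P$, the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ is minuscule.
\item[(b)] $P$ is $q$-periodic for every $q\in(0,1)$.
\item[(c)] $P$ is $q$-periodic for arbitrarily small values of $q>0$.
\end{enumerate}
When these hold, $G_q^{\,h}$ is reversible and monotone, where $h=\rk(P)+2$.
\end{thm}

No bound on the period is assumed in (b) or (c), and the period may depend on $q$. Nor is anything assumed about the shape of $P$ beyond its being connected and ranked.

The implication (a)$\Rightarrow$(b) uses the Hecke algebra. For the converse, we show that the slowest decaying modes of a $q$-periodic poset are linear combinations of order ideal indicator functions. This yields a toggleability identity with positive coefficients, and positivity then dictates the local structure of the poset.

We prove three further results about $q$-rowmotion.
\begin{enumerate}
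\item For every minuscule poset we give a uniform formula for the eigenvalues of $R_q$ (Theorem~\ref{thm:spectrum}). Each is an $h$-th root of unity times a power of $q$. The resulting trace formula is a $q$-analogue of the cyclic sieving theorem of Rush and Shi~\cite{RS}.
\item If $r=1$ and $s$ is a prime power, then $q$-rowmotion on a minuscule poset agrees, up to a change of flavors, with a linear action on a flag variety over $\FF_s$ (Theorem~\ref{thm:flag}). For rectangles, this can be taken to be a Singer cycle acting on a Grassmannian.
\item For every poset there is a common generalization of $q$-rowmotion and piecewise-linear rowmotion, and all the $q$-homomesies of~\cite{DHPP} lift to it (Theorem~\ref{thm:pl}).
\end{enumerate}

\begin{remark}
Theorem~\ref{thm:main} concerns transition matrices. It does not determine the individual orbits of $q$-rowmotion. It also does not settle the problem, raised in~\cite{GR}, of classifying the posets with periodic birational rowmotion.
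\end{remark}

Section~\ref{sec:background} fixes notation and recalls the facts about minuscule posets that we use. Section~\ref{sec:minuscule} proves (a)$\Rightarrow$(b), along with results (1) and (2). Section~\ref{sec:converse} proves (c)$\Rightarrow$(a), and Section~\ref{sec:pl} constructs the piecewise-linear lift. The proofs in these three sections do not depend on each other. Section~\ref{sec:final} lists some open questions.

\section{Background} \label{sec:background}

\subsection{Posets and statistics}

All posets are finite and nonempty. Except in Section~\ref{sec:pl}, $P$ is connected and \dfn{ranked}: there is a function $\rk\colon P\to\mathbb{Z}$, with minimum value $0$, that increases by one along each cover relation $x\lessdot y$. Its maximum value is $\rk(P)$. We write $D(p)$ and $U(p)$ for the sets of lower and upper covers of $p$.

Let $I\in\J(P)$. An element $p$ is \dfn{addable} if $p\in\min(P\setminus I)$, \dfn{removable} if $p\in\max(I)$, and \dfn{active} in either case. Whether $p$ is active depends only on which elements of $D(p)\cup U(p)$ lie in~$I$.

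A \dfn{statistic} is a function $\J(P)\to\RR$, and ``increasing'' always means weakly increasing. The statistics $\one_p$, $\T_p^+$, and $\T_p^-$ are the indicator functions of the conditions that $p$ lies in $I$, is addable, and is removable, respectively. As in~\cite{DHPP}, we put $\T_p^q\coloneqq\T_p^+-q\T_p^-$. A statistic is \dfn{affine} if it is a linear combination of the constant $1$ and the $\one_p$.

\subsection{\texorpdfstring{$q$}{q}-rowmotion and its transition matrix} \label{subsec:qrow}

We recall the definition from~\cite[\S5.1]{DHPP}. Take disjoint sets $\F_0$ and $\F_1$ of sizes $s$ and $r$, and a cyclic permutation $\theta$ of their union. Let $\J_{r,s}(P)$ consist of the maps $L\colon P\to\F_0\cup\F_1$ for which $L^{-1}(\F_0)$ is an order ideal; we say that $L$ \dfn{lies over} this ideal. The toggle at $p$ replaces $L(p)$ by $\theta(L(p))$ when $p$ is active, and otherwise does nothing. Then $q$-rowmotion, written $\Row$, toggles every element once, from the top of $P$ to the bottom.

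We treat statistics as column vectors and write $\delta_I$ for the standard row vectors. Thus a product of stochastic matrices is read from left to right in time. For real $q\in(0,1]$, define the matrix $t_p$ by
\[
\delta_I\,t_p\coloneqq\begin{cases}
\delta_{I\cup\{p\}} & \text{if $p$ is addable},\\
q\,\delta_{I\setminus\{p\}}+(1-q)\,\delta_I & \text{if $p$ is removable},\\
\delta_I & \text{otherwise}.
\end{cases}
\]
These are the random toggles of~\cite{DLN}. They are invertible, and $t_p$ commutes with $t_{p'}$ unless one of $p,p'$ covers the other. Let $\mathbf{t}_j$ be the product of the $t_p$ with $\rk(p)=j$, and set
\[
R_q\coloneqq\mathbf{t}_{\rk(P)}\cdots\mathbf{t}_1\mathbf{t}_0,\qquad
X\coloneqq\prod_{j\text{ even}}\mathbf{t}_j,\qquad
Y\coloneqq\prod_{j\text{ odd}}\mathbf{t}_j,\qquad G_q\coloneqq XY.
\]
Since $\mathbf{t}_j$ and $\mathbf{t}_k$ commute for $|j-k|\geq2$, any two orderings of the $\mathbf{t}_j$ are related by commutations and cyclic rotations (cf.~\cite[Lemma~2]{CF}). Hence $R_q$ and $G_q$ are similar.

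\begin{lemma} \label{lem:transition}
Suppose $q=r/s\leq1$ and $\theta(\F_1)\subseteq\F_0$, which is automatic if $r=1$. If $L$ is chosen uniformly among the labelings over $I$, then $\Row(L)$ lies over $J$ with probability $R_q(I,J)$.
\end{lemma}

\begin{proof}
The flavors of $L$ are independent and uniform, and the flavor of $p$ plays no role until $p$ is toggled. The permutation $\theta$ sends every element of $\F_1$ into $\F_0$, and it sends exactly $r$ of the $s$ elements of $\F_0$ into $\F_1$. So the toggle at $p$ acts on the underlying ideal by $t_p$.
\end{proof}

\subsection{The toggle Laplacian} \label{subsec:laplacian}

Give statistics the inner product $\langle f,g\rangle\coloneqq\sum_I q^{\#(P\setminus I)}f(I)g(I)$. A stochastic matrix is reversible exactly when it is self-adjoint. Each $t_p$ is self-adjoint and satisfies $(t_p-1)(t_p+q)=0$, so $e_p\coloneqq(1-t_p)/(1+q)$ is an orthogonal projection. Put $\partial_pf(I)\coloneqq f(I\cup\{p\})-f(I\setminus\{p\})$ if $p$ is active, and $\partial_pf(I)\coloneqq0$ otherwise. Then
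\begin{equation} \label{eqn:ep}
(1+q)\,e_pf=-\T_p^q\cdot\partial_pf.
\end{equation}
Let $H_0$ and $H_1$ be the sums of the $e_p$ over the elements of even and odd rank, respectively, and let $H\coloneqq H_0+H_1$. Each of $H_0,H_1$ is a sum of commuting orthogonal projections, so its eigenvalues are nonnegative integers. Moreover,
\begin{equation} \label{eqn:exp}
X=(-q)^{H_0},\qquad Y=(-q)^{H_1}.
\end{equation}
The operator $H$ is positive semidefinite, and by~\eqref{eqn:ep} its kernel consists of the constants.

\subsection{Minuscule posets} \label{subsec:minuscule}

The connected minuscule posets are the rectangles $[a]\times[b]$, the shifted staircases, the double-tailed diamonds, and two exceptional posets of types $E_6$ and $E_7$. We need two descriptions of them. The first is standard~\cite{Proctor84,Stembridge,RS}.

\begin{thm} \label{thm:heap}
Let $P$ be a connected minuscule poset. There are an irreducible simply laced root system, with simple roots $\alpha_1,\ldots,\alpha_n$, Weyl group $W$, and Coxeter number $h=\rk(P)+2$, a minuscule weight $\lambda$, and a coloring $\gamma\colon P\to[n]$ with the following properties.
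\begin{enumerate}
\item If $x\lessdot y$, then $\gamma(x)$ and $\gamma(y)$ are adjacent in the Dynkin diagram.
\item The map $I\mapsto\lambda-\sum_{p\in I}\alpha_{\gamma(p)}$ is a bijection $\J(P)\to W\lambda$.
\item The ideal corresponding to $\nu\in W\lambda$ has at most one active element of color $i$. This element is addable, removable, or nonexistent according as $(\nu,\alpha_i)$ is $1$, $-1$, or $0$.
\end{enumerate}
\end{thm}

Here roots have squared length $2$, and $(\nu,\alpha)\in\{0,\pm1\}$ for all roots $\alpha$ and all $\nu\in W\lambda$. The second description is Proctor's classification of ``edge-labelable'' distributive lattices.

\begin{thm}[{\cite{Proctor86}}] \label{thm:proctor}
Let $P$ be a connected poset. Suppose there are rational numbers $d_p$ with
\[
\sum_{p\in\max(I)}d_p-\sum_{p\in\min(P\setminus I)}d_p=2\,\#I-\#P\qquad\text{for all $I\in\J(P)$}.
\]
Then $P$ is minuscule.
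\end{thm}

\section{Minuscule posets are \texorpdfstring{$q$}{q}-periodic} \label{sec:minuscule}

In this section $P$ is minuscule, and we identify $\J(P)$ with $W\lambda$ by Theorem~\ref{thm:heap}. We write $\sigma_i$ for the simple reflections, $\ell$ for the length function, and $w_0$ for the longest element of $W$.

\subsection{Braid relations}

Let $T_i$ be the product of the $t_p$ with $\gamma(p)=i$. Then $\delta_\nu T_i$ equals $\delta_{\sigma_i\nu}$, or $q\delta_{\sigma_i\nu}+(1-q)\delta_\nu$, or $\delta_\nu$, according as $(\nu,\alpha_i)$ is $1$, $-1$, or $0$. In particular $(T_i-1)(T_i+q)=0$, and $T_i$ commutes with $T_k$ if $i$ and $k$ are not adjacent.

Suppose $i$ and $k$ are adjacent. An orbit of $\langle\sigma_i,\sigma_k\rangle$ on $W\lambda$ is either a point or a string $\nu_0$, $\nu_1=\nu_0-\alpha$, $\nu_2=\nu_1-\beta$, where $\{\alpha,\beta\}=\{\alpha_i,\alpha_k\}$. On such a string the two matrices are
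\begin{equation} \label{eqn:string}
T_\alpha=\begin{pmatrix}0&1&0\\ q&1-q&0\\ 0&0&1\end{pmatrix},\qquad
T_\beta=\begin{pmatrix}1&0&0\\ 0&0&1\\ 0&q&1-q\end{pmatrix},
\end{equation}
and multiplication shows $T_\alpha T_\beta T_\alpha=T_\beta T_\alpha T_\beta$. So the $T_i$ form a representation of the Hecke algebra of $W$. For $w\in W$, let $T_w$ be the product of the $T_i$ along any reduced word for $w$.

Since $P$ is connected, Theorem~\ref{thm:heap}(1) shows that the even and odd ranks are colored by the two classes of the bipartition of the Dynkin diagram. Let $c_0$ and $c_1$ be the products of the simple reflections in these classes, so that $X=T_{c_0}$ and $Y=T_{c_1}$. Both of the alternating products $c_0c_1c_0\cdots$ and $c_1c_0c_1\cdots$ with $h$ factors give reduced words for $w_0$~\cite[Ch.~V, \S6, Ex.~2]{Bourbaki}. Therefore
\begin{equation} \label{eqn:braid}
\underbrace{XYX\cdots}_{h}=\underbrace{YXY\cdots}_{h}=T_{w_0}.
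\end{equation}

\subsection{Monotonicity}

The individual matrices $T_i$ are not monotone, so we must follow the edges of $\J(P)$ through a whole reduced word. Let $K_i$ be the cone spanned by the row vectors $\delta_{\nu-\alpha_i}-\delta_\nu$ with $(\nu,\alpha_i)=1$. A statistic is increasing if and only if it pairs nonnegatively with every $K_i$.

\begin{lemma} \label{lem:cones}
If $w^{-1}\alpha_i=\alpha_j$, then $K_iT_w\subseteq K_j$.
\end{lemma}

\begin{proof}
We use induction on $\ell(w)$, the case $w=1$ being trivial. Otherwise choose $k$ with $\ell(\sigma_kw)<\ell(w)$. Since $w^{-1}\alpha_i$ is positive, $k\neq i$. Write $w=uw'$, where $u\in\langle\sigma_i,\sigma_k\rangle$ and $w'$ is the shortest element of $\langle\sigma_i,\sigma_k\rangle w$. Then $u\neq1$ and $T_w=T_uT_{w'}$.

The element $(w')^{-1}$ sends both $\alpha_i$ and $\alpha_k$ to positive roots, and it sends $u^{-1}\alpha_i$ to a simple root. Hence $u^{-1}\alpha_i=\alpha_l$ for some $l\in\{i,k\}$. By induction it suffices to show $K_iT_u\subseteq K_l$.

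If $i$ and $k$ are not adjacent, then $u=\sigma_k$ and $l=i$. The weights $\nu$ and $\nu-\alpha_i$ have the same inner product with $\alpha_k$. So $T_k$ sends $\delta_{\nu-\alpha_i}-\delta_\nu$ to a convex combination of itself and $\delta_{\sigma_k\nu-\alpha_i}-\delta_{\sigma_k\nu}$.

If $i$ and $k$ are adjacent, then $u=\sigma_k\sigma_i$ and $l=k$. There are two cases, $\alpha_i=\alpha$ and $\alpha_i=\beta$, in the notation of~\eqref{eqn:string}. They are covered by the identities
\[
(\delta_{\nu_1}-\delta_{\nu_0})T_\beta T_\alpha=\delta_{\nu_2}-\delta_{\nu_1},\qquad
(\delta_{\nu_2}-\delta_{\nu_1})T_\alpha T_\beta=q(\delta_{\nu_1}-\delta_{\nu_0}).\qedhere
\]
\end{proof}

\begin{thm} \label{thm:forward}
For every $q\in(0,1]$, the matrix $T_{w_0}$ is reversible and sends increasing statistics to decreasing statistics. Consequently, $G_q^{\,h}=T_{w_0}^2$ is reversible and monotone.
\end{thm}

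\begin{proof}
Since $X$ and $Y$ are self-adjoint, taking the adjoint of either product in~\eqref{eqn:braid} gives one of the two products again. So $T_{w_0}$ is reversible. Equation~\eqref{eqn:braid} also gives $G_q^{\,h}=T_{w_0}^2$.

Fix $i$, and write $T_{w_0}=T_iT_{\sigma_iw_0}$. The matrix $T_i$ acts on $K_i$ by the scalar $-q$, and $(\sigma_iw_0)^{-1}\alpha_i=-w_0\alpha_i$ is a simple root $\alpha_j$. By Lemma~\ref{lem:cones}, $K_iT_{w_0}\subseteq-K_j$. Thus $T_{w_0}f$ is decreasing whenever $f$ is increasing.
\end{proof}

At $q=1$, the identification of toggles with simple reflections is due to Rush and Shi~\cite{RS}. For general $q$, the $T_i$ form one of Deodhar's parabolic modules~\cite{Deodhar87}. Diaconis and Ram~\cite{DR} interpreted Hecke generators as Markov chains and used the centrality of $T_{w_0}^2$ to study scans on Coxeter groups. The rank-two reduction in Lemma~\ref{lem:cones} is a standard device; see~\cite{Deodhar82}.

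\subsection{Eigenvalues}

For an irreducible character $\chi$ of $W$ and any reflection $\sigma$, let
\[
a_\chi\coloneqq\frac n2\left(1-\frac{\chi(\sigma)}{\chi(1)}\right).
\]

\begin{thm} \label{thm:spectrum}
The eigenvalues of $R_q$, with multiplicity, are the numbers $\zeta q^{a_\chi}$. Here $\chi$ runs over the irreducible constituents of the permutation character of $W$ on $W\lambda$, and $\zeta$ runs over the eigenvalues of the Coxeter element $c=c_0c_1$ in the representation with character $\chi$. In particular,
\[
\tr(R_q^{\,d})=\sum_\chi\chi(c^d)\,q^{d\,a_\chi}\qquad\text{for all $d\geq 0$}.
\]
\end{thm}

\begin{proof}
We may replace $R_q$ by $G_q=T_c$ and treat $q$ as an indeterminate. The Hecke algebra is split semisimple over $\QQ(q^{1/2})$. Its irreducible characters $\chi_q$ take Laurent polynomial values on the $T_w$, and they specialize at $q^{1/2}=1$ to the irreducible characters $\chi$ of $W$~\cite[Chs.~8--9]{GP}. So $\chi_q$ occurs in our representation as often as $\chi$ occurs in the permutation character.

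In the representation with character $\chi_q$, each $T_i$ has eigenvalue $-q$ with multiplicity $(\chi(1)-\chi(\sigma))/2$, and its other eigenvalues are $1$. Hence $T_c$ has determinant $\pm q^{a_\chi\chi(1)}$. Also, $T_c^h=T_{w_0}^2$ is central, so it acts by a scalar. It follows that every eigenvalue of $T_c$ is $q^{a_\chi}$ times a root of unity. Setting $q=1$ in the characteristic polynomial identifies these roots of unity.
\end{proof}

This determinant argument goes back to Springer and to Brou\'e and Michel; see~\cite[\S9.2]{GP}. The rowmotion Markov chain of~\cite{DLN} is the adjoint of $R_q$, so it has the same eigenvalues.

\begin{example}
Let $P=[a]\times[b]$ with $a\leq b$, so that $h=a+b$. The constituents are indexed by the partitions $(h-k,k)$ with $0\leq k\leq a$, and the content formula for $\chi(\sigma)$ gives $a_\chi=k(h+1-k)/h$. With $\omega=e^{2\pi\sqrt{-1}/h}$, we obtain
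\[
\tr(R_q^{\,d})=\sum_{k=0}^{a}q^{dk(h+1-k)/h}\left(\qbinom{h}{k}_{\omega^d}-\qbinom{h}{k-1}_{\omega^d}\right).
\]
At $q=1$ the sum telescopes to the cyclic sieving formula for rowmotion. For $a=b=2$ the exponents $a_\chi$ are $0$, $1$, and $3/2$, in agreement with Example~\ref{ex:intro}.
\end{example}

\subsection{Flag varieties}

Now let $r=1$, let $s$ be a prime power, and put $q=1/s$. Let $\mathcal{G}$ be the group of $\FF_s$-points of a split reductive group with our root system. Let $B$ be a Borel subgroup, and let $Q\supseteq B$ be the parabolic subgroup attached to $\lambda$.

\begin{thm} \label{thm:flag}
For every $g\in BcB$ there is a bijection $\varphi\colon\mathcal{G}/Q\to\J_{1,s}(P)$ such that $\varphi(g^{-1}x)$ and $\Row(\varphi(x))$ lie over the same order ideal for all $x$. Equivalently, there is a permutation $\psi$ of $\J_{1,s}(P)$, changing only flavors, such that $\psi\circ\Row$ is conjugate to the action of $g^{-1}$ on $\mathcal{G}/Q$.
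\end{thm}

\begin{proof}
We use standard properties of the Bruhat decomposition~\cite[Ch.~IV, \S2]{Bourbaki}. A chamber $C\in\mathcal{G}/B$ and a point $x\in\mathcal{G}/Q$ have a relative position in $W\lambda=\J(P)$. For fixed $C$, exactly $s^{\#I}$ points are in position $I$, so $\#(\mathcal{G}/Q)=\#\J_{1,s}(P)$. If $C$ is replaced by a uniformly random one of its $s$ neighbors of type $i$, then the position of $x$ changes according to $T_i$.

Put $C_0=B$ and $C_2=gB$. Let $C_1$ be the chamber for which $(C_0,C_1)$ and $(C_1,C_2)$ have relative positions $c_0$ and $c_1$. Extend to all integers by $C_{k+2}=gC_k$, and let $I_k(x)$ be the position of $x$ relative to $C_k$. Then $I_{k+2}(x)=I_k(g^{-1}x)$. Write $\rho=\rk(P)$, and let $E_k$ be $X$ for even $k$ and $Y$ for odd $k$.

The sequence $C_{-\rho},\ldots,C_1$ has $h-1$ steps, so the lengths of the relative positions along it add. Such a sequence is determined by its endpoints, and hence $\mathcal{G}$ is transitive on the sequences of this type. When $x$ is uniform, we may therefore replace our sequence by an independent uniformly random one without changing the law of $I_{-\rho}(x),\ldots,I_1(x)$. This shows that these ideals form a Markov chain with successive transition matrices $E_\rho,\ldots,E_0$. Its initial distribution $\mu(I)\propto s^{\#I}$ is stationary for every $t_p$.

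Factor $E_k=E_k^-\mathbf{t}_kE_k^+$, where $E_k^-$ and $E_k^+$ collect the ranks below and above $k$. Using only commutations of nonadjacent ranks, we have
\[
E_\rho\cdots E_0=(E_\rho^-\cdots E_0^-)\;R_q\;(E_\rho^+\cdots E_0^+).
\]
Realize the chain with an independent coin for each toggle. These commutations do not change the outcome of any toggle. So in the reordered process, the state just before the factor $R_q$ is
\[
\iota(x)\coloneqq\{p\in P\colon p\in I_{-\rk(p)}(x)\},
\]
and the state just after it is $\{p\colon p\in I_{1-\rk(p)}(x)\}$. The step from $C_{1-j}$ to $C_{2-j}$ does not affect rank~$j$, so the latter state is $\iota(g^{-1}x)$.

Hence $(\iota(x),\iota(g^{-1}x))$ equals $(I,J)$ with probability $\mu(I)R_q(I,J)$. By Lemma~\ref{lem:transition}, the same is true of the pair of ideals under $L$ and $\Row(L)$, for uniform $L\in\J_{1,s}(P)$. Take $\varphi$ to be any bijection that matches these pairs.
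\end{proof}

The map $\iota$ is a probabilistic form of the recombination of Einstein and Propp~\cite{EP}.

\begin{example}
Let $P=[a]\times[b]$ and $\mathcal{G}=\mathrm{GL}_h(\FF_s)$, so that $\mathcal{G}/Q$ is a Grassmannian. The companion matrix of a primitive polynomial lies in $B\sigma_1B\cdots B\sigma_{h-1}B$, and rotating and commuting factors conjugates it into $BcB$. So after a change of flavors, $q$-rowmotion becomes a Singer cycle. Its order then divides $1+s+\cdots+s^{h-1}$, and its orbits are described by the cyclic sieving theorem of~\cite[\S9]{RSW}.
\end{example}

\section{\texorpdfstring{$q$}{q}-periodic posets are minuscule} \label{sec:converse}

In this section $P$ is an arbitrary connected ranked poset.

\subsection{From periodicity to affine statistics}

\begin{lemma} \label{lem:affine}
There is $q_0>0$, depending only on $P$, with the following property. If $0<q<q_0$ and $P$ is $q$-periodic, then there is an $H$-invariant space of affine statistics that contains the constants and a nonconstant increasing statistic.
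\end{lemma}

\begin{proof}
Let $M=\#\J(P)$, and let $Z=(XY)^N$ be reversible and monotone. After doubling $N$, we may assume that $Z$ is positive definite. Since $Z$ is self-adjoint, $(XY)^N=(YX)^N$, and so $Z$ commutes with $X$ and $Y$. By~\eqref{eqn:exp} and $q<1$, the operators $H_0$ and $H_1$ are polynomials in $X$ and $Y$, respectively. So $Z$ commutes with them too. All these operators preserve the orthogonal complement $1^\perp$ of the constants.

Let $V$ be an eigenspace of $Z$ on $1^\perp$, and let $a(V)\coloneqq\tr(H|_V)/\dim V$. The trace is an integer, since $H_0$ and $H_1$ preserve $V$ and have integer eigenvalues. Therefore
\begin{equation} \label{eqn:gap}
a(V)=1\qquad\text{or}\qquad|a(V)-1|\geq1/M.
\end{equation}
By~\eqref{eqn:exp}, $|\det(XY|_V)|=q^{\tr(H|_V)}$. It follows that $Z$ acts on $V$ by $q^{Na(V)}$, and that all eigenvalues of $G_q$ on $V$ have absolute value $q^{a(V)}$.

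\medskip
\noindent\textbf{Claim 1.} For small $q$, the least value of $a(V)$ is $1$. On the eigenspace with $a(V)=1$, all eigenvalues of $H$ are less than $2$.
\medskip

By~\eqref{eqn:ep}, as $q\to0$ the matrix $H$ tends to a triangular matrix with diagonal entries $\#\min(P\setminus I)$. Only $I=P$ gives the entry $0$. So for small $q$, every eigenvalue of $H$ on $1^\perp$ exceeds $1-1/M$. Together with~\eqref{eqn:gap}, this gives $a(V)\geq1$. If $a(V)=1$, it also shows that each eigenvalue of $H|_V$ is at most $1+(\dim V-1)/M<2$.

Next we compute $\tr G_q$. Each element is toggled once, so an ideal returns to itself only if no toggle changes it. An addable element is always added, so the ideal must be $P$. Thus
\[
\tr G_q=(1-q)^{\#\max(P)}\leq1-q.
\]
If no eigenspace had $a(V)=1$, we would get $q\leq|\tr G_q-1|\leq Mq^{1+1/M}$, which fails for small $q$. This proves the claim. The smallness conditions do not involve $N$.

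From now on, $V$ is the eigenspace with $a(V)=1$.

\medskip
\noindent\textbf{Claim 2.} $V$ contains a nonzero increasing statistic.
\medskip

By Claim 1, $q^N$ is the largest eigenvalue of $Z$ on $1^\perp$. So for $f\in1^\perp$, the statistics $q^{-Nk}Z^kf$ converge to the projection of $f$ onto $V$. If $f$ is increasing, then so is this limit, because $Z$ is monotone. Increasing statistics span $1^\perp$, so one of them has a nonzero projection.

\medskip
\noindent\textbf{Claim 3.} Every statistic in $V$ is affine.
\medskip

On $V$ we have $0\leq H_0,H_1\leq H<2$. Since their eigenvalues are integers, $H_0|_V$ and $H_1|_V$ are orthogonal projections. A vector of $V$ orthogonal to both of their kernels satisfies $Hf=2f$, so it is zero. Hence $V$ is the sum of the two kernels. By symmetry, it suffices to treat $f\in V$ with $H_1f=0$.

Such an $f$ has $e_pf=0$ for all $p$ of odd rank. It is also killed by $H_0^2-H_0$, which is the sum of the orthogonal projections $e_pe_{p'}$ over ordered pairs of distinct elements of even rank. So it is killed by each of these. We conclude that $e_pe_{p'}f=0$ for all incomparable $p,p'$. By~\eqref{eqn:ep}, this says that
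\[
\partial_pf(I\cup\{p'\})=\partial_pf(I)\quad\text{whenever $p\neq p'$ are both addable to $I$}.
\]
The ideals to which $p$ is addable form an interval of $\J(P)$. Hence $\partial_pf$ takes a single value $c_p$ on them, and $f=f(\varnothing)+\sum_pc_p\one_p$.

The sum of $V$ and the constants is the required space.
\end{proof}

\begin{remark}
The exponents $a_\chi$ in Theorem~\ref{thm:spectrum} do not depend on $q$. So Claim~1 shows that for every minuscule poset and every $q\in(0,1)$, the second largest absolute value of an eigenvalue of $R_q$ is exactly $q$.
\end{remark}

\subsection{Affine combinations of toggleability statistics}

We now remove $q$ from the problem. For $b\in\RR^P$, set $f_b\coloneqq\sum_pq^{\rk(p)/2}\,b_p\one_p$. By~\eqref{eqn:ep},
\begin{equation} \label{eqn:Hfb}
(1+q)Hf_b=-\sum_{p\in P}q^{\rk(p)/2}\,b_p\,\T_p^q.
\end{equation}
Call $b$ \dfn{admissible} if
\begin{equation} \label{eqn:admissible}
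\sum_{D(p)=S}b_p=(-1)^{\#S}\sum_{U(p)\supseteq S}b_p\qquad\text{for all $S\subseteq P$ with $\#S\geq2$}.
\end{equation}
Define a linear map $A\colon\RR^P\to\RR^P$ by
\begin{equation} \label{eqn:A1}
(Ab)_x\coloneqq\sum_{p\in D(x)}b_p+\sum_{D(p)=\{x\}}b_p.
\end{equation}

\begin{lemma} \label{lem:admissible}
Fix $q\in(0,1]$. The statistic $Hf_b$ is affine if and only if $b$ is admissible. In that case
\begin{equation} \label{eqn:HA}
Hf_b=f_b-\frac{\sqrt q}{1+q}\,f_{Ab}+\const,
\end{equation}
and we also have
\begin{equation} \label{eqn:A2}
(Ab)_x=\sum_{p\in U(x)}b_p+\sum_{U(p)=\{x\}}b_p.
\end{equation}
\end{lemma}

\begin{proof}
The products $\one_S\coloneqq\prod_{p\in S}\one_p$, for $S$ an antichain, form a basis of the space of statistics. In this basis,
\[
\T_p^+=\one_{D(p)}-\one_p,\qquad \T_p^-=\one_p+\sum_{\varnothing\neq S\subseteq U(p)}(-1)^{\#S}\one_S.
\]
Substitute these into~\eqref{eqn:Hfb}. Only sets $S$ contained in a single rank occur. If $S$ lies in rank $k$ and $\#S\geq2$, then the coefficient of $\one_S$ is $-q^{(k+1)/2}$ times the left side of~\eqref{eqn:admissible} minus its right side. This proves the first assertion. The coefficient of $\one_x$ is $q^{\rk(x)/2}\bigl((1+q)b_x-\sqrt q\,(Ab)_x\bigr)$, which gives~\eqref{eqn:HA}.

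Now expand in the products of the $1-\one_p$ instead. The same two formulas hold, with $\T^+,\T^-$ exchanged and $D,U$ exchanged. The coefficient of $1-\one_x$ is then the negative of the expression above, with $(Ab)_x$ replaced by the right side of~\eqref{eqn:A2}. For an affine statistic, the coefficients of $\one_x$ and $1-\one_x$ in the two expansions are negatives of each other. This proves~\eqref{eqn:A2}.
\end{proof}

\begin{cor} \label{cor:positive}
If $P$ satisfies condition \textup{(c)} of Theorem~\ref{thm:main}, then there is an admissible vector $b$ with all entries positive such that $Ab=\kappa b$ for some $\kappa<2$.
\end{cor}

\begin{proof}
Choose $q<q_0$ for which $P$ is $q$-periodic. Let $\mathcal{W}$ be the space of those $b$ for which $f_b$ lies in the space given by Lemma~\ref{lem:affine}. By Lemma~\ref{lem:admissible}, $\mathcal{W}$ is $A$-invariant and consists of admissible vectors. Its nonnegative vectors form a nonzero closed cone, which $1+A$ preserves. Apply Brouwer's fixed point theorem to the slice of this cone on which the entries sum to $1$. We obtain a nonzero $b\geq0$ in $\mathcal{W}$ with $Ab=\kappa b$.

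If $b_x=0$, then~\eqref{eqn:A1} and~\eqref{eqn:A2} show that $b$ vanishes on $D(x)\cup U(x)$. Since $P$ is connected, all entries of $b$ are positive. Finally, admissibility does not involve $q$, so we may apply~\eqref{eqn:HA} with $q=1$. This gives $Hf_b=(1-\kappa/2)f_b+\const$. As $H$ is positive definite on $1^\perp$, we get $\kappa<2$.
\end{proof}

\subsection{Diamonds and tails}

\begin{prop} \label{prop:diamonds}
Suppose there is an admissible vector $b$ with all entries positive such that $Ab=\kappa b$ for some $\kappa<2$. Then $P$ is minuscule.
\end{prop}

\begin{proof}
When $\#S=3$, the left side of~\eqref{eqn:admissible} is nonnegative and the right side is nonpositive, so both sums are empty. Thus $\#U(p)\leq2$ for all $p$. The right side then vanishes whenever $\#S\geq3$, so also $\#D(p)\leq2$ for all $p$. For a two-element set $S$, call $p$ a \dfn{top} of $S$ if $D(p)=S$ and a \dfn{bottom} of $S$ if $U(p)=S$. A vector is now admissible exactly when, for each such $S$, its sums over the tops and over the bottoms agree. Since $b$ is positive, $S$ has a top if and only if it has a bottom.

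We will use the following consequence of the Perron--Frobenius theorem. Let $\Gamma$ be a graph on a subset of $P$, and suppose that at each vertex $x$ the sum of $b$ over the neighbors of $x$ is at most $\kappa b_x$. Then $\Gamma$ has spectral radius at most $\kappa<2$. So $\Gamma$ cannot be a $4$-cycle or an affine Dynkin diagram of type $\widetilde D$, as these have spectral radius $2$.

Let $S=\{x,x'\}$ have a top. Two tops of $S$ would form a $4$-cycle with $x$ and $x'$. The required inequalities would hold at the tops by~\eqref{eqn:A1}, and at $x,x'$ by~\eqref{eqn:A2}. So $S$ has a unique top $y_0$. Dually, it has a unique bottom $z_0$.

Consider a sequence $y_0,y_1,\ldots,y_k$ with $D(y_{i+1})=\{y_i\}$ for $i<k$. Suppose there are two elements $u\neq u'$ with $D(u)=D(u')=\{y_k\}$. Take the path $y_0,\ldots,y_k$, attach $x,x'$ to $y_0$, and attach $u,u'$ to $y_k$. This is a diagram of type $\widetilde D$. The inequalities hold at $x,x'$ by~\eqref{eqn:A2} and at all other vertices by~\eqref{eqn:A1}, which is impossible. So there is a unique maximal such sequence $y_0,\ldots,y_k$, the \dfn{upper tail} of $S$. Dually, there is a unique maximal sequence $z_0,\ldots,z_l$ with $U(z_{i+1})=\{z_i\}$, the \dfn{lower tail} of $S$.

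For any admissible vector $v$, adopt the conventions $v_{y_{-1}}=v_{z_{-1}}=v_x+v_{x'}$ and $v_{y_{k+1}}=v_{z_{l+1}}=0$. Then~\eqref{eqn:A1} and~\eqref{eqn:A2} read
\begin{equation} \label{eqn:tails}
(Av)_{y_i}=v_{y_{i-1}}+v_{y_{i+1}}\quad(0\leq i\leq k),\qquad
(Av)_{z_i}=v_{z_{i-1}}+v_{z_{i+1}}\quad(0\leq i\leq l).
\end{equation}
Take $v=b$. The sequences $b_{y_i}$ and $b_{z_i}$ agree for $i=-1,0$ and satisfy the same recurrence. So they agree up to $i=\min(k,l)+1$. Since $b$ is positive, this forces $k=l$.

Let $\mathcal{V}\subseteq\QQ^P$ be the space of vectors $v$ with $v_{y_i}=v_{z_i}$ along the two tails of every pair $S$ that has a top. These vectors are admissible, and~\eqref{eqn:tails} shows that $A\mathcal{V}\subseteq\mathcal{V}$. Clearly $\mathcal{V}$ contains the all-ones vector.

Now put $q=1$. By~\eqref{eqn:HA}, $2Hf_v=f_{(2-A)v}+\const$ for $v\in\mathcal{V}$. If $Hf_v$ is constant then so is $f_v$, and hence $v=0$. So $2-A$ is injective on $\mathcal{V}$, and therefore surjective. Choose $d\in\mathcal{V}$ such that all entries of $(2-A)d$ equal $2$. By~\eqref{eqn:Hfb}, there is a constant $C$ with
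\[
\sum_{p\in\max(I)}d_p-\sum_{p\in\min(P\setminus I)}d_p=2\,\#I-C\qquad\text{for all $I\in\J(P)$}.
\]

It remains to find $C$. On the vector space with basis $\J(P)$, define
\[
\mathsf{E}(I)\coloneqq\sum_{p\in\min(P\setminus I)}(I\cup\{p\}),\qquad
\mathsf{F}(I)\coloneqq\sum_{p\in\max(I)}d_p\cdot(I\setminus\{p\}).
\]
The off-diagonal terms of $\mathsf{EF}-\mathsf{FE}$ cancel, so this operator multiplies $I$ by $2\,\#I-C$. Thus $\mathsf{E}$ and $\mathsf{F}$ generate a representation of $\mathfrak{sl}_2$ whose weights range from $-C$ to $2\,\#P-C$. The weights are symmetric about $0$, so $C=\#P$. Theorem~\ref{thm:proctor} now shows that $P$ is minuscule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:forward} gives (a)$\Rightarrow$(b) and the final assertion. The implication (b)$\Rightarrow$(c) is trivial. Corollary~\ref{cor:positive} and Proposition~\ref{prop:diamonds} give (c)$\Rightarrow$(a).
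\end{proof}

For the rectangle at $q=1$, the increasing affine eigenfunction of $H$ is the one used by Wilson~\cite{Wilson} to study mixing of lattice paths. The $\mathfrak{sl}_2$ operators in the last step are Proctor's~\cite{Proctor86}.

\section{A piecewise-linear lift} \label{sec:pl}

In this section $P$ is any poset, $r,s,m$ are any positive integers, and $q=r/s$. For $0\leq i\leq m+1$ put $n_i\coloneqq\sum_{k=0}^{i-1}r^ks^{m-k}$, so that
\begin{equation} \label{eqn:blocks}
n_{i+1}=s^m+q\,n_i\qquad(0\leq i\leq m).
\end{equation}
The \dfn{flavors of $i$}, for $0\leq i\leq m$, are the $r^is^{m-i}$ integers in the block $\F_i\coloneqq\{n_i,\ldots,n_{i+1}-1\}$. For a labeling $L\colon P\to\F_0\cup\cdots\cup\F_m$, define $\pi_L$ by $L(p)\in\F_{\pi_L(p)}$. Let $\J^m_{r,s}(P)$ be the set of labelings for which $\pi_L$ is order-preserving.

To toggle $L$ at $p$, let $u$ be the largest value of $\pi_L$ on $D(p)$ and let $v$ be the smallest value on $U(p)$. If one of these sets is empty, take $u=0$ or $v=m$, respectively. Then change $L(p)$ in two steps:
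\begin{enumerate}
\item reflect it in the interval $\F_u\cup\cdots\cup\F_v$, that is, apply $x\mapsto n_u+n_{v+1}-1-x$;
\item reflect the result in the block $\F_j$ that contains it, that is, apply $x\mapsto n_j+n_{j+1}-1-x$.
\end{enumerate}
This is a permutation of $\J^m_{r,s}(P)$, and toggles commute unless one element covers the other. Define \dfn{piecewise-linear $q$-rowmotion} by toggling every element once, from top to bottom.

If $r=s=1$, the second step is trivial, and we recover the piecewise-linear rowmotion of~\cite{EP} on order-preserving maps $P\to\{0,\ldots,m\}$. If $m=1$, a toggle fixes an inactive label and adds $s$ modulo $r+s$ to an active one. For coprime $r$ and $s$, this is $q$-rowmotion with $\theta$ a rotation.

A statistic $f$ on $\J(P)$ lifts to $\J^m_{r,s}(P)$ as a weighted sum over level sets:
\[
f^{(m)}(L)\coloneqq\sum_{k=0}^{m-1}q^k\,f\bigl(\{p\colon\pi_L(p)\leq k\}\bigr).
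\]
We write $[m]_q\coloneqq1+q+\cdots+q^{m-1}$.

\begin{thm} \label{thm:pl}
Suppose $f=c+\sum_pc_p\T_p^q$ for real numbers $c$ and $c_p$. Then $f^{(m)}$ has average $c\,[m]_q$ on every orbit of piecewise-linear $q$-rowmotion.
\end{thm}

\begin{proof}
The lift is linear and sends $1$ to $[m]_q$. So it suffices to show that $(\T_p^q)^{(m)}$ sums to zero on each orbit. Let $L'$ be the image of $L$, and suppose $L(p)\in\F_i$ and $L'(p)\in\F_j$. When $p$ is toggled, its lower covers still have their labels from $L$, and its upper covers already have their labels from $L'$. With $u$ and $v$ as in this toggle, the definition of the lift gives
\[
s^m(\T_p^+)^{(m)}(L)=n_i-n_u,\qquad s^m(\T_p^-)^{(m)}(L')=n_v-n_j.
\]
Composing the two reflections and using~\eqref{eqn:blocks}, we find
\[
L'(p)-L(p)=n_j+n_{j+1}-n_u-n_{v+1}=(n_j-n_u)-q(n_v-n_j).
\]
Therefore
\[
s^m\left((\T_p^+)^{(m)}(L)-q\,(\T_p^-)^{(m)}(L')\right)=\bigl(L'(p)-n_j\bigr)-\bigl(L(p)-n_i\bigr).
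\]
The right side is the change in the position of the label of $p$ within its block. It telescopes to zero around an orbit.
\end{proof}

Every $q$-rowmotion homomesy in~\cite[\S5]{DHPP} is proved by an identity of the form assumed in Theorem~\ref{thm:pl}, valid for all $q>0$. So all of them lift. For instance, the identity of~\cite[\S5.4]{DHPP} for the statistic $\#\max(I)$ gives the following.

\begin{cor}
Let $P$ be minuscule and let $f(I)=\#\max(I)$. On every orbit of piecewise-linear $q$-rowmotion, the average of $f^{(m)}$ is
\[
\frac{[m]_q}{[h]_q}\sum_{p\in P}q^{\rk(p)}.
\]
For $P=[a]\times[b]$, this equals $[a]_q[b]_q[m]_q/[a+b]_q$.
\end{cor}

\section{Final remarks and future directions} \label{sec:final}

\subsection{Is monotonicity needed?}

In the converse, monotonicity is used only in Claim~2 of Lemma~\ref{lem:affine}. We do not know whether it can be omitted. If it can, then the minuscule posets are exactly the connected ranked posets for which $X$ and $Y$ satisfy a braid relation identically in $q$. One could ask for more: are they the only connected posets for which every eigenvalue of $R_q$ is a root of unity times a power of $q$?

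\subsection{Root posets}

The root posets of types $A$ and $B$ have periodic birational rowmotion, but Theorem~\ref{thm:main} excludes them in rank at least two. This is consistent with the scarcity of $q$-homomesies found for them in~\cite[\S5.5]{DHPP}. It would be interesting to find a different deformation of the toggles, perhaps with parameters that vary from element to element, for which their periodicity survives.

\subsection{Greater heights}

Piecewise-linear $q$-rowmotion has its own transition matrix, indexed by the order-preserving maps $P\to\{0,\ldots,m\}$. Our Hecke algebra argument applies only when $m=1$. Is there an analogue of Theorem~\ref{thm:spectrum} or Theorem~\ref{thm:flag} for larger $m$?

\end{document}
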